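\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definitionalpha}[theoremalpha]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\pcg}{p\text{-}\textnormal{conn.\,genus}}

\begin{document}

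\title{Connecting Curves of Small Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lazarsfeld and Moretti proved that a curve through $p$ general points of an $n$-fold $X$ with $\kappa(X)\ge 0$ has genus at least $(n-1)(p-1)+1$. We show that for $n\ge 4$ the genus is at least
\[ 2(n-1)p-O_n(1), \]
unless $X$ is dominated by a double or triple cover of a variety whose MRC quotient is a point or a curve. The coefficient $2(n-1)$ is optimal. For all $n\ge 3$ we describe the families of genus below $(2n-3)p-O_n(1)$, among them those that achieve the earlier bound for large $p$. As an application, we find the growth rate of the connecting genus for certain double covers and products.
\end{abstract}

\maketitle
\setlength{\parskip}{.1in minus .03in}

\section*{Introduction}

This paper concerns the least genus of a curve through many general points of a variety. Our aim is to double the known lower bound, apart from exceptions that can be described geometrically.

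Let $X$ be a smooth complex projective variety of dimension $n$. Following Chen, Lazarsfeld and Moretti \cite{CLM}, call a family of irreducible curves on $X$ \textit{$p$-connecting} if it has a member through $p$ general points, and write $\pcg(X)$ for the least geometric genus of such a family. Strengthening a theorem of Arapura and Archava \cite{AA}, those authors show that if $\kappa(X)\ge 0$, then the genus $g$ of the general member $C$ satisfies
\[
2g-2\ \ge\ 2(n-1)(p-1)+K_X\cdot C. \tag{$*$}
\]
In particular $\pcg(X)\ge (n-1)(p-1)+1$. Their proof only needs $K_X\cdot C\ge 0$, so by \cite{MM} it applies whenever $X$ is not uniruled. They observe that equality can occur on Calabi--Yau double covers of $\PP^n$, and they ask what other growth rates are possible \cite[Example 1.6, Problem 1.8]{CLM}.

We will see that coverings of low degree are the only source of curves whose genus is anywhere near $(*)$. The relevant invariant is a variant of the one in \cite[Corollary D]{CLM}.

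\begin{definitionalpha}
A projective variety $R$ is \textit{rationally connected over a curve} if the base of the MRC fibration of a smooth model of $R$ has dimension $\le 1$. We denote by $k(X)$ the least degree of $\tau$ among all diagrams of irreducible projective varieties
\[
\vcenter{\xymatrix@C=3em@R=2em{Y\ar[r]^\sigma\ar[d]_\tau & X\\ R}} \tag{$**$}
\]
with $\sigma$ surjective, $\tau$ surjective and generically finite, and $R$ rationally connected over a curve.
\end{definitionalpha}

\noindent Pulling back very free rational curves in the MRC fibres of $R$, one sees that for $n\ge 2$ the covering gonality of $X$ is at most $k(X)$. So $k(X)\ge 2$ when $X$ is not uniruled.

Our main result is the following. Here and below, $c_n$ is a constant depending only on $n$.

\begin{theoremalpha}\label{Main}
Assume that $X$ is not uniruled and that $n\ge 4$. Then the general member of any $p$-connecting family satisfies
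\[
2g-2\ \ge\ \min\{k(X),4\}\cdot(n-1)\,p\ +\ K_X\cdot C\ -\ c_n.
\]
In particular, if $k(X)\ge 4$ then
\[
\pcg(X)\ \ge\ 2(n-1)\,p-c_n.
\]
When $n=3$, the first inequality holds with $\min\{k(X),3\}$ in place of $\min\{k(X),4\}$.
\end{theoremalpha}

\noindent The coefficient $2(n-1)$ cannot be increased, no matter how large $k(X)$ is: see Theorem \ref{Values} below.

In a slightly smaller range of genera one can say what the curves themselves are.

\begin{theoremalpha}\label{Structure}
Assume that $X$ is not uniruled and that $n\ge 3$. Consider a $p$-connecting family with
\[
2g-2\ <\ (4n-6)\,p+K_X\cdot C-c_n.
\]
Then there is a diagram $(**)$ with $\dim Y=n$ and $k=\deg\tau\in\{2,3\}$, together with a $p$-connecting family of curves $Z\subseteq R$, such that the general $C$ is the birational image of $\tau^{-1}(Z)$ under $\sigma$. If $q$ is the genus of $Z$, then
\[
2g-2\ \ge\ k(n-1)(p-1+q)+K_X\cdot C.
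\]
\end{theoremalpha}

\noindent For instance, suppose that $g=(n-1)(p-1)+1$ with $p$ large in terms of $n$. Then $k=2$ and $q=0$. Thus every extremal family comes from rational curves on a rationally connected $n$-fold by way of a double cover, just as in the example of \cite{CLM}.

These statements determine the growth of the connecting genus in a number of cases.

\begin{theoremalpha}\label{Values}
\begin{enumerate}
\item[(i)] Let $X\to\PP^n$, $n\ge 3$, be a double cover branched along a smooth hypersurface of degree $2b$, where $n+1\le b\le\frac32(n+1)$. Then
\[
\pcg(X)\ =\ \frac{b(n-1)}{n+1}\cdot p+O_n(1).
\]
\item[(ii)] Let $n\ge 4$ and $X=X_1\times X_2$, where $X_1\subseteq\PP^3$ is a smooth surface of degree $d\ge 6$ and $X_2\to\PP^{n-2}$ is a smooth double cover branched in degree $2n-2$. Then $k(X)\ge d-2$, and
\[
\lim_{p\to\infty}\frac{\pcg(X)}{p}\ =\ 2(n-1).
\]
\end{enumerate}
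\end{theoremalpha}

Two points are left open. We do not know whether $\min\{k(X),4\}$ is also correct for threefolds, and we have no example showing that the coefficient in Theorem \ref{Main} is optimal when $k(X)=3$.

As in \cite{CLM}, the starting point is that the normal bundle of $C$ has degree at most $2g-2$ and separates $p$ general points. Inequality $(*)$ results from applying Clifford's theorem to its determinant. We replace this by estimates of Castelnuovo type, which see whether $C$ is a covering of low degree. The idea of producing sections of a determinant by wedging with a few fixed sections goes back at least to Paranjape and Ramanan \cite{PR}; see \cite{LN} for its use in refining Clifford's theorem. We also need a version for families of Castelnuovo's classical count (cf.~\cite{Accola} and \cite[Chapters III, IV]{ACGH}). The construction of $(**)$ from an MRC fibration in Proposition \ref{Cover} is adapted from the proof of \cite[Theorem C]{CLM}.

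The first two sections deal only with bundles on curves: \S 1 has the bound underlying Theorem \ref{Structure}, and \S 2 the sharper one needed for Theorem \ref{Main}. Both theorems are deduced in \S 3. The examples appear in \S 4.

\subsection*{Notation and Conventions.}
(1). The ground field is $\CC$, and $p\ge 2$. We write $a\gtrsim b$ if $a\ge b-c$ for a constant $c$ depending only on $n$, or in \S\S 1--2 on the rank $r$. In proving such an inequality we are free to assume that $p$ is large.

\noindent (2). In \S\S 1--2 we fix a countable algebraically closed field $\Bbbk\subseteq\CC$ over which the given data are defined. A curve has only countably many maps onto curves of positive genus, up to isomorphism of the target, and we take these to be defined over $\Bbbk$ too. \textit{Generic} means generic over $\Bbbk$ and over all earlier choices. The number of \textit{parameters} on which a point of a $\Bbbk$-variety depends is the dimension of its closure over $\Bbbk$.

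\noindent (3). Clifford's theorem is used in the following form \cite[Theorem 2.1]{BGN}. A semistable bundle $Q$ of slope $\mu$ on a curve of genus $g$ has $h^0(Q)\le(\frac{\mu}{2}+1)\rk Q$ if $0\le\mu\le 2g$. If $\mu>2g-2$, then $h^0(Q)=(\mu+1-g)\rk Q$.

\section{Bundles that separate many points}

In this section we show that a bundle of small degree separating many points is pulled back from another curve. The main statement is Proposition \ref{First.Bound}.

Let $C$ be a smooth projective curve of genus $g$. A \textit{system} $(N,V)$ on $C$ consists of a vector bundle $N$ of rank $r$ and a subspace $V\subseteq H^0(N)$ that generates it. For an effective divisor $D$, let $V(-D)$ be the space of sections in $V$ vanishing on $D$, let $\spn{D}\subseteq V^*$ be its annihilator, and let
\[ N[D]\ \subseteq\ N \]
be the subsheaf it generates. The system \textit{separates $p$ points} if $V\to N|_D$ is surjective for generic $D$ of degree $p$. This property passes to quotients of $N$, and it implies that $\dim V\ge rp$.

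Such a system defines a non-constant map
\[ \phi:C\lra\GG=\operatorname{Gr}(r,V^*),\qquad x\mapsto\spn{x}. \]
Let $h:C\to Z$ be the induced map to the normalization of the image. Then $(N,V)$ is the pullback of a system $(N_Z,V)$ on $Z$, which again separates $p$ points. We call $(N,V)$ \textit{simple} if $\deg h=1$.

\begin{lemma}\label{Clifford}
Suppose that $(N,V)$ separates $p$ points, and put $k=\deg h$ and $q=g(Z)$. Then
\[ \deg N\ \ge\ kr\big(p-1+\min\{q,p-1\}\big). \]
\end{lemma}

\begin{proof}
The last Harder--Narasimhan quotient $Q$ of $N_Z$ has $h^0(Q)\ge p\rk Q$. By Clifford's theorem its slope is at least $p-1+\min\{q,p-1\}$.
\end{proof}

\begin{proposition}\label{First.Bound}
Let $(N,V)$ be a simple system of rank $r\ge 2$ that separates $p$ points. If $\deg N\le 2g-2$, then
\[ \deg N\ \gtrsim\ (4r-2)\,p. \]
\end{proposition}

The plan is to divide out, one after another, sections that vanish at almost $p$ generic points. The next three lemmas control this process. In each of them $(N,V)$ is a system separating $p$ points.

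\begin{lemma}\label{Fixed}
Let $\Sigma\ne0$ be an effective divisor, and let $D$ be a divisor of degree $m\le p-r\deg\Sigma$, generic over a field of definition of $\Sigma$. Then $V(-D)$ and $V$ have the same image in $N|_\Sigma$.
\end{lemma}

\begin{proof}
We must show that $\spn{\Sigma}\cap\spn{D}=0$. Complete $D$ to $p$ generic points $x_1,\ldots,x_p$, so that the sum of the $\spn{x_i}$ is direct. Suppose that a vector in the intersection has exactly $s\ge1$ non-zero components. By symmetry, any $s$ of the $p$ indices form the support of a vector in $\spn{\Sigma}$. The supports $\{j,\ldots,j+s-1\}$ give $p-s+1>r\deg\Sigma$ independent vectors, which is too many.
\end{proof}

\begin{lemma}\label{Base.Locus}
Assume that $\deg N\le Kp$ for some constant $K$. There is a constant $c=c(r,K)$ such that if $D=x_1+\cdots+x_m$ is generic and $m\le p-c$, then
\[ N/N[D]\ =\ \bigoplus_{i=1}^m N/N[x_i]. \]
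The points in the support of $N/N[x_i]$ are algebraic over $\Bbbk(x_i)$ but not defined over $\Bbbk$. In particular these supports are disjoint.
\end{lemma}

\begin{proof}
The sheaf $N/N[x_i]$ has finite length $\ell$ and is defined over $\Bbbk(x_i)$. By Lemma \ref{Fixed} its support contains no $\Bbbk$-point. Enlarge $D$ to a generic divisor $D^+=x_1+\cdots+x_{p-1}$. Then $N[D^+]$ is globally generated of rank $r$, so its colength in $N$ is at most $Kp$. Hence $(p-1)\ell\le Kp$, and $\ell\le 2K$.

Let $y$ be a point in the support of $N/N[D]$, and let $I\subseteq\{1,\ldots,m\}$ be the smallest set such that $y$ is algebraic over $\Bbbk(x_i:i\in I)$. Automorphisms of $\CC$ over $\Bbbk$ that permute $x_1,\ldots,x_{p-1}$ carry $y$ to at least $\binom{p-1}{|I|}$ distinct points in the support of $N/N[D^+]$. As $|I|\le p-3$ and $p$ is large, this forces $|I|\le 1$.

Say that $y$ is algebraic over $\Bbbk(x_1)$. Apply Lemma \ref{Fixed} to $\Sigma=x_1+(\ell+1)y$ and the divisor $D-x_1$. It shows that $N[D]$ and $N[x_1]$ agree modulo $\mathfrak m_y^{\ell+1}N\subseteq\mathfrak m_yN[x_1]$. By Nakayama's lemma they agree at $y$.
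\end{proof}

\begin{lemma}\label{Quotient}
In the situation of Lemma \ref{Base.Locus}, assume that $(N,V)$ is simple, $r\ge 2$ and $m\le g$. Then a generic section $v\in V(-D)$ has zero divisor exactly $D$, and
\[ \big(N/\OO_C(D),\ V/\CC v\big) \]
is a simple system that separates $p$ points.
\end{lemma}

\begin{proof}
Since $r\ge2$, the section $v$ vanishes nowhere as a section of $N[D]$. Its zero divisor in $N$ is therefore the divisor of common zeroes of $V(-D)$. The common zeroes of $V(-x_i)$ form the scheme-theoretic fibre of $\phi$ through $x_i$, which is $x_i$ itself. So the first assertion follows from Lemma \ref{Base.Locus}. Moreover $h^0(\OO_C(D))=1$, so $V/\CC v$ embeds in the sections of the quotient.

Suppose that the quotient is not simple. Then for generic $x$ there is a point $y\ne x$ with $\spn{x}\cap v^\perp=\spn{y}\cap v^\perp$. This space has dimension $r-1>0$, so it equals $\Pi=\spn{x}\cap\spn{y}$. Thus $y$ lies in the support of $N/N[x]$, and $\Pi$ is algebraic over $\Bbbk(x)$. But $(D,v)$ is generic over $\Bbbk(x)$, and $V(-D)$ generates $N$ at $x$. Hence $v$ cannot annihilate $\Pi$, a contradiction.
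\end{proof}

\begin{proof}[Proof of Proposition \ref{First.Bound}]
We may assume that $\deg N\le 4rp$. Lemma \ref{Clifford} gives $g\ge p$. Apply Lemma \ref{Quotient} a total of $r-1$ times, each time with a new generic divisor $D_j$ of degree $\gtrsim p$. Writing $L=\det N$, we end with the line bundle $L(-\sum D_j)$, and it has at least $rp-(r-1)$ sections. Generic points impose independent conditions on $H^0(L)$, so
\[ h^0(L)\ \gtrsim\ (r-1)p+rp. \]
Now use Clifford's theorem.
\end{proof}

\section{Bundles of rank at least three}

We now raise the coefficient in Proposition \ref{First.Bound} from $4r-2$ to $4r$.

\begin{theorem}\label{Second.Bound}
Let $(N,V)$ be a system of rank $r\ge 3$ that separates $p$ points, with $\deg N\le 2g-2$. Assume that $C$ has no map of degree $\le 3$ onto a curve of genus $<p$. Then
\[ \deg N\ \gtrsim\ 4rp. \]
\end{theorem}

The proof occupies the rest of the section. Put
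\[ L=\det N,\qquad \theta=\frac{\deg N}{2r}. \]
We assume that $\theta<2p$, and we have to show that $\theta\gtrsim 2p$. If the system is not simple, this follows from Lemma \ref{Clifford}. So we assume that it is simple. Then
\begin{equation}\label{Standing}
g\gtrsim(2r-1)p,\qquad g>3\theta,\qquad h^0(L)\le r\theta+1,
\end{equation}
the first inequality by Proposition \ref{First.Bound} and the last by Clifford's theorem.

\noindent\textsc{Step 1}. \textit{We may assume that $C$ is not a double cover of a curve of genus $q\le\theta$.}

Suppose that $\pi:C\to C'$ is such a cover, with involution $\iota$. Then $q\ge p$, and the ramification divisor $\Delta$ has degree $2g+2-4q>2\theta$. Let $Q$ be the last Harder--Narasimhan quotient of $N$. Its slope is at most $2\theta$, so in the exact sequence
\[ 0\lra\iota^*Q(-\Delta)\lra\pi^*\pi_*Q\lra Q\lra0 \]
the term on the left is semistable of negative slope. It follows that every subsheaf $F\subseteq\pi_*Q$ has $\deg F\le\theta\cdot\min\{\rk F,\rk Q\}$. Thus the Harder--Narasimhan factors of $\pi_*Q$ have slope $\le\theta<2q$, and those of non-negative slope have total degree $\le\theta\rk Q$. Clifford's theorem on $C'$ gives
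\[ p\rk Q\ \le\ h^0(\pi_*Q)\ \le\ \big(\tfrac{\theta}{2}+2\big)\rk Q, \]
so $\theta\ge 2p-4$.

\noindent\textsc{Step 2}. \textit{An estimate for line bundles.}

We write line bundles additively. For a line bundle $A$ on $C$, let $\delta(A)$ be the number of parameters on which its class depends. A divisor in $|A|$ then depends on at most $\delta(A)+\dim|A|$ parameters. Define the \textit{excess} of $A$ to be
\begin{align*}
\ex(A)\ &=\ \deg A-2\dim|A|-\delta(A)\\ &=\ g+1-h^0(A)-h^1(A)-\delta(A).
\end{align*}
Then $\ex(K_C-A)=\ex(A)$. If $L=A+B$, then $\delta(A)=\delta(B)$, and so
\begin{equation}\label{Splitting}
2r\theta\ =\ \ex(A)+\ex(B)+2\big(\delta(A)+\dim|A|+\dim|B|\big).
\end{equation}

\begin{lemma}\label{Excess}
Let $A$ be a special line bundle with $\dim|A|\ge 3$. Assume that the moving part of $|A|$ contains a divisor depending on $\gtrsim p$ parameters, as is the case if $h^0(A)\gtrsim p$. Then
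\[ \ex(A)\ \gtrsim\ \min\{\theta,\,h^1(A)\}. \]
\end{lemma}

\begin{proof}
Removing the base locus does not increase $\ex$ and does not decrease $h^1$. So we may assume that $|A|$ is free. Put $\rho=\dim|A|$ and $m=\rho+\delta(A)\gtrsim p$. The series $|A|$ is pulled back, by a map of some degree $k$, from a complete birational series $|A'|$ of degree $d$ on a curve $C'$ of genus $q$.

If $q=0$, then $k\ge4$, and $A$ is the $\rho$-th multiple of a divisor of degree $k$. Hence $\delta(A)\le k$ and
\[ \ex(A)-2m\ =\ (k-4)\rho-3\delta(A)\ \ge\ -12, \]
which is enough.

Assume that $q>0$, so that $C\to C'$ is defined over $\Bbbk$. A generic divisor $\Gamma\in|A'|$ is then the generic point of an $m$-dimensional subvariety $\mathcal D\subseteq C'^{(d)}$. Put $\nu=d-\rho$. We claim that
\begin{equation}\label{Castelnuovo}
q\ \le\ \sum_{j\ge0}\max\{\nu-j(m-1),0\}.
\end{equation}
Let $T\subseteq H^0(\OO_\Gamma(\Gamma))$ be the tangent space to $\mathcal D$, and let $H_j\subseteq H^0(\OO_\Gamma(j\Gamma))$ be the image of $H^0(\OO_{C'}(j\Gamma))$. As $\Gamma$ is generic, a function with poles bounded by $j\Gamma$ deforms along with $\Gamma$ in $\mathcal D$. Differentiating in the parameter and taking leading coefficients gives
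\[ T\cdot H_j\ \subseteq\ H_{j+1}\qquad(j\ge1). \]
The monodromy on the points of $\Gamma$ is the full symmetric group \cite[III.1]{ACGH}. So $T$ separates any $m$ points of $\Gamma$, and $H_j$ separates any $\dim H_j$ of them. Multiplying, we get $\dim H_{j+1}\ge\min\{d,\dim H_j+m-1\}$. Since $\dim H_1=\rho$ and $q=\sum_{j\ge1}(d-\dim H_j)$, the claim follows.

Suppose that $k=1$, so that $\ex(A)=\nu-m$. If $\nu\ge3(m-1)$, then $\ex(A)\gtrsim2p$. If $2(m-1)\le\nu<3(m-1)$, then \eqref{Castelnuovo} reads $g\le3\ex(A)+3$, whence $\ex(A)\gtrsim\theta$. If $\nu<2(m-1)$, it gives $0<h^1(A)=g-\nu\le\ex(A)+1$.

Suppose finally that $k\ge2$. Then
\[ \ex(A)\ =\ (k-2)d+\nu+(d-m), \]
and $d\ge m$. If $\nu\ge2(m-1)$, this is $\gtrsim2p$. Otherwise \eqref{Castelnuovo} gives $q\le\nu+(d-m)+1$, so $\ex(A)\gtrsim(k-2)p+q$. The right side is at least $\theta$, because $q>\theta$ for $k=2$ and $q\ge p$ for $k=3$.
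\end{proof}

\noindent\textsc{Step 3}. \textit{The case $r\ge4$.}

Apply Lemma \ref{Quotient} only $r-2$ times. This produces a simple system $(N_2,V_2)$ of rank two with $\dim V_2\ge rp-r+2$ and $\det N_2=L-D'$, where $D'$ is generic of degree $\gtrsim(r-2)p$. Let $t\ge p$ be the largest number of points that it separates. If $t\ge2p-r$, we can apply the lemma once more with a divisor of degree $\gtrsim2p$. Then $h^0(L)\gtrsim(r-2)p+2p+rp=2rp$, and we are done by \eqref{Standing}.

So assume that $t<2p-r$, whence $\dim V_2>2t+2$. For generic $D$ of degree $t$, the space $V_2(-D)$ is non-zero but does not generically generate $N_2$. It therefore spans a line subbundle $A_2\subseteq N_2$. Since $V_2(-D-x)\ne0$, this subbundle is unchanged when a point of $D$ is replaced by another generic point $x$. Hence it is independent of $D$, and
\[ h^0(A_2)\ \ge\ \dim V_2(-D)+t\ =\ \dim V_2-t\ \ge\ 2p. \]
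The quotient $B=N_2/A_2$ has $h^0(B)\ge t\ge p$. Put $A=A_2+D'$, so that $L=A+B$. For generic $\Gamma\in|A_2|$, the divisor $\Gamma+D'$ depends on at least $\dim|A_2|+\deg D'$ parameters. So \eqref{Splitting} gives
\[ 2r\theta\ \gtrsim\ \ex(A)+\ex(B)+4(r-1)p. \]
It remains to show that both excesses are $\gtrsim\theta$.

Since $\deg L\le2g-2$, Riemann--Roch gives $h^0(A)+h^0(B)\le h^1(A)+h^1(B)$. So at least one of the inequalities
\[ h^1(B)\ge h^0(A),\qquad h^1(A)\ge h^0(B) \]
holds. By Lemma \ref{Excess}, the first implies $\ex(B)\gtrsim\theta$, and the second implies $\ex(A)=\ex(K_C-A)\gtrsim\theta$. If only the first holds, then $\ex(A)\ge\ex(B)$ by the definition of the excess. If only the second holds, then $\ex(B)\ge\ex(A)$. This settles the case $r\ge4$.

\noindent\textsc{Step 4}. \textit{The case $r=3$.}

Here we use two sections vanishing at the same points. Fix a generic divisor $D=x_1+\cdots+x_m$ with $m=p-c$, for a large constant $c$, and take generic $v_1,v_2\in V(-D)$. Let $E\subseteq N$ be the rank two subbundle that they span, and $A$ the zero divisor of $v_1\wedge v_2$. Put
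\[ B=N/E=L-A,\qquad G=A-D. \]
Wedging with $v_1$ maps $V\cap H^0(E)$ to $H^0(G)$, with kernel $\CC v_1$ by Lemma \ref{Quotient}. Therefore
\begin{equation}\label{G.and.B}
h^0(G)+h^0(B)\ \ge\ 3p-1.
\end{equation}

As sections of $N[D]$, the $v_i$ are everywhere independent. So $A$ is the divisor of common zeroes of $\wedge^2V(-D)$ in $\wedge^2N$. By Lemma \ref{Base.Locus},
\[ A\ =\ \Xi(x_1)+\cdots+\Xi(x_m), \]
where $\Xi(x)\ge2x$ is the divisor of common zeroes of $\wedge^2V(-x)$. In particular $\delta(A)\le m$. We argue according to the value of $d=\deg\Xi(x)$.

\textit{Case $d=2$.} Now $v_1,v_2$ are everywhere independent sections of $N(-D)$. The map $(s_1,s_2)\mapsto v_1\wedge s_1+v_2\wedge s_2$ fits into an exact sequence
\[ 0\lra\OO_C(D)^{\oplus3}\lra N^{\oplus2}\lra(\wedge^2N)(-D)\lra0. \]
Let $\zeta$ be a line bundle defined over $\Bbbk$ such that the sections of $N\otimes\zeta$ generate a subsheaf of rank $\ge2$. Wedging them with $V(-D+x_i)$ shows that $D$ imposes $3m$ conditions on $H^0(\wedge^2N\otimes\zeta)$. Hence
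\[ h^0(\wedge^2N\otimes\zeta)\ \ge\ 3m+2h^0(N\otimes\zeta)-3h^0(\zeta+D). \]
Put $\eta=K_C-L$, $a=h^0(N)$ and $a'=h^0(N\otimes\eta)$. Since $\wedge^2N=N^*\otimes L$, Riemann--Roch and Serre duality turn the inequalities for $\zeta=0$ and $\zeta=\eta$ into
\begin{align}
a'+2\deg L-3(g-1)\ &\ge\ 3m+2a-3,\label{First.Twist}\\
a-\deg L+3(g-1)\ &\ge\ 3m+2a'-3h^1(L).\label{Second.Twist}
\end{align}
(We have used that $h^0(\eta+D)=h^1(L-D)=h^1(L)$.) Adding twice the first to the second yields $h^0(L)\ge3m+a-2\gtrsim6p$, and we conclude by \eqref{Standing}.

This leaves the possibility that all sections of $N\otimes\eta$ lie in a line subbundle $M$, when only \eqref{First.Twist} is available. Then $K_C-M$ is the determinant of a rank two quotient of $N$. Wedging two sections of this quotient, each vanishing at its own $p-1$ generic points, we find that $h^1(M)\ge2p-1$. It follows that
\[ a'\ =\ h^0(M)\ \lesssim\ g-2p-\theta, \]
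by Lemma \ref{Excess} if $a'\ge p$, and by \eqref{Standing} otherwise. Since $2g>\deg L$, inequality \eqref{First.Twist} now gives $6\theta=\deg L\gtrsim11p+\theta$. This is more than we need.

\textit{Case $d=3$ or $4$.} We first check that $\Xi(x)$ imposes at least three conditions on the image of $\wedge^3V$ in $H^0(L)$. If not, then in the Pl\"ucker embedding $\Xi(x)$ maps into the tangent line to $\phi(C)$ at $\phi(x)$. A generic point is not a flex, so $\Xi(x)\not\ge3x$, and $\Xi(x)$ contains a point $y\ne x$. As $\phi(y)\ne\phi(x)$ and $\GG$ is cut out by quadrics, the tangent line lies in $\GG$. This means that $V(-x)\to N(-x)|_x$ has rank one. But then $\Xi(x)\ge3x$, a contradiction.

By Lemma \ref{Fixed}, $\Xi(x_i)$ also imposes at least three conditions on the image of $\wedge^3V(-D+x_i)$. The latter vanishes on $\Xi(x_j)$ for $j\ne i$. Therefore
\begin{equation}\label{Three.Conditions}
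h^0(L)\ \ge\ 3m+h^0(B).
\end{equation}

Next we claim that $\dim|G|\lesssim2p-\theta$. We may assume that $\dim|G|\ge3$. Subtracting the base locus of $|G|$ from $G$ leaves a non-zero effective divisor. It is invariant under field automorphisms permuting the $x_i$, so it meets every $\Xi(x_i)$, and thus depends on $m$ parameters. Moreover $h^1(G)\ge g-3m\gtrsim2p$. So $\ex(G)\gtrsim\theta$ by Lemma \ref{Excess}, and the claim follows from
\[ 3m\ \ge\ \deg G\ =\ \ex(G)+\dim|G|+\big(\delta(G)+\dim|G|\big)\ \gtrsim\ \theta+\dim|G|+m. \]
Combined with \eqref{Standing}, \eqref{G.and.B} and \eqref{Three.Conditions}, the claim gives $3\theta\gtrsim4p+\theta$, as required.

\textit{Case $d=5$.} For generic $\Gamma\in|G|$, the divisor $D+\Gamma\in|A|$ depends on $m+\dim|G|$ parameters. So by \eqref{Splitting} and \eqref{G.and.B},
\[ 6\theta\ \gtrsim\ \ex(A)+\ex(B)+8p. \]
It therefore suffices to prove that $\ex(M)\gtrsim2\theta-2p$ for $M=A$ and for $M=K_C-B$. In both cases
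\[ \deg M\ge5m,\qquad\deg(K_C-M)\ge6\theta-5m,\qquad\delta(M)\le m. \]
Note that $2\theta-2p<\theta<2p$. If $h^0(M)\le p$, then $\ex(M)\gtrsim2p$. If $h^0(M)>p$, then $M$ is special: for $A$ because $g\gtrsim5p$, and for $K_C-B$ because $B$ has sections. By Lemma \ref{Excess}, either $\ex(M)\gtrsim\theta$ or $\ex(M)\gtrsim h^1(M)$. In the latter event
\[ \ex(M)\ =\ \ex(K_C-M)\ \gtrsim\ 6\theta-6p-2h^1(M) \]
yields $3\ex(M)\gtrsim6\theta-6p$.

\textit{Case $d\ge6$.} At a point $y$, let $e_1\le e_2\le e_3$ be the exponents of the elementary divisors of $N[x]\subseteq N$. By simplicity, $e_1=1$ for $y=x$ and $e_1=0$ otherwise. The multiplicity of $y$ in $\Xi(x)$ is $e_1+e_2$, and $e_1+e_2+e_3\ge2(e_1+e_2)-e_1$. Since $\det N[D]$ is effective, so is $L-2A+D$.

The correspondence $\Xi$ induces an endomorphism $\xi$ of the Jacobian of $C$, defined over $\Bbbk$. The endomorphism $1-2\xi$ fixes the $2$-torsion, so it is an isogeny. Hence $\delta(L-2A+D)=\delta(D)=m$. An effective class depending on $m$ parameters has degree at least $m$. Thus $6\theta=\deg L\ge2dm\ge12m$.

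This completes the proof of Theorem \ref{Second.Bound}. \qed

\section{Connecting genus}

We return to a non-uniruled smooth projective variety $X$ of dimension $n\ge3$, and prove Theorems \ref{Main} and \ref{Structure}.

As in \cite[\S1]{CLM}, a $p$-connecting family is a smooth projective family of connected curves $\CCC\to S$ over a smooth irreducible base, with a morphism $F:\CCC\to X$. One requires that $F$ map the general fibre $C=C_t$ birationally onto its image, and that $\CCC^p_{/S}\to X^p$ be dominant. Let $N'$ be the normal sheaf of $C\to X$ modulo torsion, let $V$ be the image of the characteristic map $T_tS\to H^0(N')$, and let $N\subseteq N'$ be the subsheaf generated by $V$. By generic smoothness of $\CCC^p_{/S}\to X^p$, the system $(N,V)$ has rank $r=n-1$ and separates $p$ points \cite[proof of Lemma 1.1]{CLM}. Furthermore
\begin{equation}\label{Adjunction}
\deg N\ \le\ 2g-2-K_X\cdot C\ \le\ 2g-2.
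\end{equation}

\begin{proof}[Proof of Theorem \ref{Structure}]
If $c_n$ is large enough, the hypothesis implies that
\begin{equation}\label{Small.Degree}
\deg N\ <\ (4r-2)(p-1),
\end{equation}
and also, by Proposition \ref{First.Bound}, that $(N,V)$ is not simple. So $h:C\to Z$ has degree $k\ge2$. Lemma \ref{Clifford} shows that $k\le3$, that $q=g(Z)<p-1$, and that
\begin{equation}\label{Descended}
\deg N\ \ge\ kr(p-1+q).
\end{equation}
With \eqref{Adjunction}, this is the asserted inequality.

We note next that $V(-x)\to N(-x)|_x$ has rank at least two for general $x$. Otherwise $N_Z[z]\subseteq N_Z$ would have colength $\ge2r-1$ at a general $z\in Z$. Imposing $p-1$ general points would then give $\deg N_Z\ge(2r-1)(p-1)$, contrary to \eqref{Small.Degree}. The map in question records how the tangent direction varies when $C$ moves through a fixed point. So the tangent lines to our curves sweep out a subvariety of dimension $\ge n+2$ in the projectivized tangent bundle of $X$.

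After shrinking $S$, the maps $h$ fit together to a morphism $\CCC\to\ZZZ$ over $S$. Pushing its fibres forward to $X$ defines a map $\ZZZ\to X^{(k)}$. Let $R\subseteq X^{(k)}$ be the closure of the image of $\ZZZ$, and let $Y\subseteq X\times R$ be the closure of the image of $\CCC$. The projection $\tau:Y\to R$ is finite of degree $k$. The curve $Z$ maps birationally into $R$, and $\tau^{-1}(Z)$ is the image of $C$.

To compute $\dim Y$, take distinct points $x,y$ in a general fibre of $\CCC\to\ZZZ$. Let $\iota$ be the local analytic isomorphism of $\CCC$ over $\ZZZ$ that sends $x$ to $y$. A vector in $\ker dF_x$ determines a section in $V(-x)=V(-y)$. Hence $d(F\circ\iota)$ maps $\ker dF_x$ into the tangent line to $C$ at $y$.

Suppose that this map is non-zero. Then the local image $P\subseteq X\times X$ of $(F,F\circ\iota)$ has dimension $n+1$. The tangent line to $C$ at $y$ is determined by the corresponding point of $P$, since it is tangent to the fibre of the first projection $P\to X$. This contradicts the dimension estimate above. So $F\circ\iota$ is locally constant on the fibres of $F$, and consequently $\dim Y=n$.

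It follows that the curves $C$ are $p$-connecting on $Y$, and hence that the curves $Z$ are $p$-connecting on $R$. The MRC quotient of $R$ is not uniruled \cite{GHS}. If it had dimension $\ge2$, then $(*)$ applied to the images of the curves $Z$ would give $q\ge p$. Therefore $R$ is rationally connected over a curve.
\end{proof}

For Theorem \ref{Main} we must also deal with coverings along which $N$ need not descend.

\begin{proposition}\label{Cover}
Suppose that the very general member of a $p$-connecting family on $X$ has a map of degree $k$ onto a curve of genus $q<p-kn$. Then $k(X)\le k$.
\end{proposition}

\begin{proof}
After a dominant base change, the coverings form a family $\CCC\to\ZZZ$ over $S$. Let $T$ be a smooth projective model of the image of $\ZZZ\to X^{(k)}$, chosen so that its MRC fibration is a morphism $T\to B$ onto a smooth projective variety. Then $\dim B\le kn$, and $B$ is not uniruled. For general $t$, the image $\Delta_t\subseteq B$ of $Z_t$ is a point or a curve of genus $\le q$. These images cover $B$.

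We claim that the $\Delta_t$ form a family of dimension at most $q+kn$. This is clear if they are points or if $\dim B=1$. Otherwise the dimension is at most $h^0(M)$, where $M$ is the normal sheaf, modulo torsion, of the normalization of $\Delta_t$. The bundle $M$ is generically generated, and $\deg M\le2g(\Delta_t)-2$ by \cite{MM}. Dividing the subsheaf generated by $H^0(M)$ by $\rk M-1$ general sections, we get
\[ h^0(M)\ \le\ h^0(\det M)+\rk M-1\ \le\ q+kn. \]

After shrinking $S$, we thus have a dominant map $S\to S'$ with $\dim S'<p$, along whose fibres $\Delta_t$ is constant. The map $\CCC\to S'\times X$ must be dominant, for otherwise the image of $\CCC^p_{/S}$ in $X^p$ would have dimension at most $\dim S'+p(n-1)<pn$. So the curves parametrized by a general fibre $S_0$ of $S\to S'$ cover $X$.

Let $\Delta\subseteq B$ be the subvariety corresponding to $S_0$. It contains a general point of $B$. Hence its preimage in $T$ has a unique component $R$ dominating $\Delta$, and $R$ is rationally connected over a curve. It contains the image of $Z_t$ for general $t\in S_0$. Over the open subset of $R$ parametrizing reduced cycles, the incidence correspondence in $X\times R$ is \'etale of degree $k$, and it dominates $X$. Take for $Y$ the closure of a component that dominates $X$.
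\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Since $4n-6\ge3(n-1)$, Theorem \ref{Structure} gives the inequality with $\min\{k(X),3\}$ for every $n\ge3$. Assume now that $n\ge4$ and $k(X)\ge4$. By Proposition \ref{Cover}, a very general $C$ has no map of degree $\le3$ onto a curve of genus $<p-3n$. Apply Theorem \ref{Second.Bound} with $p-3n$ in place of $p$, and use \eqref{Adjunction}.
\end{proof}

\section{Examples}

This section contains the proof of Theorem \ref{Values} and some comments on the limits of our results.

\begin{proof}[Proof of Theorem \ref{Values}\,\textnormal{(i)}]
The upper bound is \cite[Example 1.6]{CLM}: preimages of rational curves of degree $d$ have genus $bd-1$ and pass through $\frac{n+1}{n-1}d+O_n(1)$ general points.

For the lower bound, note that $\frac{2b(n-1)}{n+1}\le3(n-1)\le4n-6$. So we need only consider families to which Theorem \ref{Structure} applies with $k=2$. Let $e$ be the degree of the pullback of $\OO_{\PP^n}(1)$ to $C$. Then
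\[ 2g-2\ \ge\ 2(n-1)(p-1+q)+(b-n-1)e, \]
and it suffices to show that $(n+1)e\ge2(n-1)(p-1)$.

If $C\to\PP^n$ does not factor through $Z$, the Castelnuovo--Severi inequality gives $g\le2q+e-1$. Hence $e\ge(n-1)(p-1)$. If it does factor, then $N$ embeds in the pullback of the torsion-free normal sheaf of $Z\to\PP^n$. By \eqref{Descended},
\[ 2(n-1)(p-1+q)\ \le\ \deg N\ \le\ 2(2q-2)+(n+1)e, \]
which again gives what we want since $n\ge3$.
\end{proof}

The remaining examples rest on one construction. Let $X_2\to\PP^s$ be a smooth double cover branched in degree $2s+2$. Let $Z$ be a curve of genus $q$, and $\psi:Z\to\PP^1$ a map whose degree $e$ satisfies
\[ (s+1)e\ \ge\ \max\{2q,\,p+q\}. \]
Composing $\psi$ with a rational normal curve gives a map $u:Z\to\PP^s$ with $u^*T_{\PP^s}=\psi^*\OO(s+1)^{\oplus s}$. Then $H^1(u^*T_{\PP^s}(-D))=0$ for general $D$ of degree $p$. So deformations of $u$ take $p$ general points of $Z$ to $p$ general points of $\PP^s$. A general deformation is transverse to the branch divisor. The curves $Z\times_{\PP^s}X_2$ therefore form a $p$-connecting family on $Z\times X_2$, and their genus is given by
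\begin{equation}\label{Product.Genus}
g\ =\ 2q-1+s(s+1)e.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Values}\,\textnormal{(ii)}]
The covering gonality of $X_1$ is at least $d-2$ by \cite[Theorem A]{BDELU}. So $k(X)\ge k(X_1)\ge d-2\ge4$, and Theorem \ref{Main} gives the lower bound.

Conversely, let $m$ be minimal with $\dim|\OO_{X_1}(m)|\ge p$. The smooth curves $Z$ in this series are $p$-connecting on $X_1$. They have genus $q=p+O(\sqrt p)$, and they carry pencils of degree $O(\sqrt p)$. Composing such a pencil with a self-map of $\PP^1$, we find $\psi$ as above with $s=n-2$ and $(s+1)e=2p+O(\sqrt p)$. Letting $Z$ vary, we obtain $p$-connecting curves on $X$. By \eqref{Product.Genus} their genus is $2(n-1)p+O(\sqrt p)$.
\end{proof}

\begin{example}[\textbf{The role of the base curve}]
Fix a curve $Z$ of positive genus, and take $s=n-1$ in the construction. Then $(*)$ and \eqref{Product.Genus} show that
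\[ \pcg(Z\times X_2)\ =\ (n-1)p+O(1). \]
On the other hand, every connecting curve on $Z\times X_2$ has gonality at least that of $Z$. So in Theorem \ref{Main} one cannot replace $k(X)$ by the limiting connecting gonality of \cite[Corollary D]{CLM}. \qed
\end{example}

\begin{problem}
Is $\pcg(X)\ge4p-O(1)$ for non-uniruled threefolds with $k(X)\ge4$? A different argument would be needed, because Theorem \ref{Second.Bound} fails in rank two. Indeed, a smooth curve of type $(4,2j)$ on $\PP^1\times\PP^1$ has genus $6j-3$, and $M=\OO_C(1,j-1)$ is a theta characteristic with $p=2j$ sections. Thus $M\oplus M$ separates $p$ points and has degree $6p-8$. For large $j$, a general such curve satisfies the covering hypothesis of that theorem, by the Castelnuovo--Severi inequality for double and rational triple covers, and because its Jacobian is simple.
\end{problem}

\begin{thebibliography}{BDELU}

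\bibitem[Ac]{Accola} R.~D.~M. Accola, \textit{On Castelnuovo's inequality for algebraic curves, I}, Trans. Amer. Math. Soc. \textbf{251} (1979), 357--373.

\bibitem[AA]{AA} D. Arapura and S. Archava, \textit{Kodaira dimension of symmetric powers}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1369--1372.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \textit{Geometry of Algebraic Curves, I}, Springer, 1985.

\bibitem[BDELU]{BDELU} F. Bastianelli, P. De Poi, L. Ein, R. Lazarsfeld and B. Ullery, \textit{Measures of irrationality for hypersurfaces of large degree}, Compos. Math. \textbf{153} (2017), 2368--2393.

\bibitem[BGN]{BGN} L. Brambila-Paz, I. Grzegorczyk and P. Newstead, \textit{Geography of Brill--Noether loci for small slopes}, J. Algebraic Geom. \textbf{6} (1997), 645--669.

\bibitem[CLM]{CLM} N. Chen, R. Lazarsfeld and F. Moretti, \textit{Connecting families of curves}, arXiv:2609.20716.

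\bibitem[GHS]{GHS} T. Graber, J. Harris and J. Starr, \textit{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[LN]{LN} H. Lange and P. Newstead, \textit{Clifford indices for vector bundles on curves}, arXiv:0811.4680.

\bibitem[MM]{MM} Y. Miyaoka and S. Mori, \textit{A numerical criterion for uniruledness}, Ann. of Math. \textbf{124} (1986), 65--69.

\bibitem[PR]{PR} K. Paranjape and S. Ramanan, \textit{On the canonical ring of a curve}, in: Algebraic Geometry and Commutative Algebra in Honor of Masayoshi Nagata (1987), 503--516.

\end{thebibliography}

\end{document}
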